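# Which convex minimization problems admit efficient error estimation?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the convex energy densities for which the standard a posteriori techniques bound the energy error of conforming $P_1$ finite elements from both sides. For a convex, superlinear density $\phi$ on $\mathbb R^d$, $d\ge2$, five properties are equivalent: the explicit primal-dual gap estimator of Bartels and Kaltenbach is efficient; the best equilibrated flux of some fixed degree gives an efficient estimator; some local estimator is reliable and efficient; the saturation assumption holds; and $D\phi$ is quasiconformal. For the optimal design problem, we show that the reliability-efficiency gap is unavoidable for local estimators and that the known square-root loss is sharp. On the $L$-shaped benchmark, the explicit estimator cannot decay faster than $N^{-1/4}$ on shape regular meshes with $N$ elements.

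*AMS MSC (2020):* 49M29, 65N15, 65N30, 30C65

## 1. Introduction

### 1.1 Available estimates

For the Poisson problem, residual, equilibrated and hierarchical estimators are equivalent to the error up to data oscillation, cf. [24, 11]. For nonlinear problems, Diening and Kreuzer [9] obtained a reliable and efficient residual estimator for radial densities $W(|\cdot|)$ with $tW''(t)\sim W'(t)$. Bartels and Kaltenbach [3] proposed an explicit, constant-free estimator for general convex problems. They proved its efficiency for the $p$-Dirichlet problem and noted that this extends to the class of [9]. The later results [16, 23] also concern $p$-Laplace type problems.

For degenerate problems, the known upper and lower residual bounds differ by a square root. This is the *reliability-efficiency gap* of Carstensen and Jochimsen [5]. Duality-based estimators have been proposed as a remedy, with numerical support in [6, 8, 3]. The identities and local bounds in [4, 13] compare the duality gap with the *sum* of the primal and the dual error. They do not decide whether it is comparable to the primal error alone. We settle this question for all finite, superlinear convex densities.

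### 1.2 Error bounds via convex duality

Throughout, $d\ge 2$, and $\phi:\mathbb R^d\to\mathbb R$ is convex with $\phi(a)/|a|\to\infty$ as $|a|\to\infty$. Let $\mathcal T_h$ be a triangulation of a bounded polyhedral Lipschitz domain $\Omega$. The *data* are an element-wise constant load $f$ and a continuous, element-wise affine function $u_D$. In particular, there is no data oscillation. Let $u$ minimize
$$I(v):=\int_\Omega\phi(\nabla v)\,dx-\int_\Omega fv\,dx\qquad\text{in }u_D+W^{1,1}_0(\Omega),$$
and set $\mathcal E(v):=I(v)-I(u)$. We denote by $u_h^{(k)}$ a minimizer among continuous finite element functions of degree $k$, and write $u_h^c:=u_h^{(1)}$.

Let $G(a,q):=\phi(a)-a\cdot q+\phi^*(q)\ge0$. For a bounded vector field $y$ with $\operatorname{div}y=-f$, the primal-dual gap is
$$\eta_{gap}^2(v,y):=\int_\Omega G(\nabla v,y)\,dx .$$
For admissible $v,w$ of finite energy, integration by parts gives
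$$\eta^2_{gap}(v,y)-\eta^2_{gap}(w,y)=I(v)-I(w).\tag{1.1}$$
Hence $\mathcal E(v)\le\eta_{gap}^2(v,y)$, cf. [21]. The estimator of [3] takes for $y$ the discrete dual solution $z_h^{rt}$, which is available from the Marini formula (2.2).

### 1.3 Local estimators

Let $\omega_T^m$ be the patch of $m$ layers of elements around $T$. An estimator $\eta_{loc}^2=\sum_T\eta_T^2$ is called *$m$-local* if $\eta_T$ depends on $f$ only through $f|_{\omega_T^m}$. It may depend in any way on $\phi$, $\mathcal T_h$, $u_D$ and $u_h^c$. This covers residual and averaging estimators, as well as estimators that solve patch problems exactly.

### 1.4 Main result

We call $\phi$ *quasiuniformly convex* if, for some $K\ge1$ and all unit vectors $e,e'$,
$$\partial_e^2\phi\le K\,\partial_{e'}^2\phi\qquad\text{in }\mathcal D'(\mathbb R^d).\tag{1.2}$$
For smooth $\phi$, this bounds the condition number of the Hessian. In general it means that $D\phi$ is quasiconformal. The class was introduced by Kovalev and Maldonado [18], and its role in regularity theory was found by Guarnotta and Mosconi [14].

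**Theorem 1.1 (Characterization).** *The following statements are equivalent.*

*(i) $\phi$ is quasiuniformly convex.*

*(ii) The explicit estimator is efficient: $\eta_{gap}^2(u_h^c,z_h^{rt})\le C\,\mathcal E(u_h^c)$.*

*(iii) For some $k\in\mathbb N$, it holds that $\inf_y\eta_{gap}^2(u_h^c,y)\le C\,\mathcal E(u_h^c)$, where $y$ ranges over all element-wise polynomial fields of degree $k$ with $\operatorname{div}y=-f$.*

*(iv) For some $m\in\mathbb N$, there is an $m$-local estimator with $C^{-1}\mathcal E(u_h^c)\le\eta_{loc}^2\le C\,\mathcal E(u_h^c)$.*

*(v) For some $k\in\mathbb N$, saturation holds: $\mathcal E(u_h^c)\le C\,\big(I(u_h^c)-I(u_h^{(k)})\big)$.*

*The inequalities are required for all triangulations, data and discrete minimizers, with $C$ depending only on $\phi$, $\Omega$ and the shape regularity. Each of (ii)–(v) implies (i) even if it is assumed only on a cube, for quasi-uniform meshes and affine $u_D$.*

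### 1.5 New contributions

The main contribution is the necessity of (i). It shows that the hypothesis $tW''\sim W'$ of [9] cannot be weakened for radial densities. It also shows that all of (ii)–(v) fail for the optimal design problem, the relaxed double-well problem, the Bingham density $\frac12|a|^2+|a|$, and the orthotropic densities $\sum_i|a_i|^p$, $p\ne2$.

Loads orthogonal to the discrete space are a classical source of counterexamples to saturation, cf. [25]. There the obstruction is data oscillation. Our loads have none, and the obstruction is the anisotropy of $\phi$.

The sufficiency of (i) extends [9, 3, 16] to densities that need not be radial, such as $|a-a_0|^p+|a+a_0|^p$. Its proof follows the medius analysis of [15, 3, 16], with shifted $N$-functions replaced by a theorem of Kovalev [17].

For the optimal design problem, Theorem 5.1 shows that the reliability-efficiency gap is sharp for all local estimators, in both the energy and the stress error. Theorem 5.3 shows that the explicit estimator is also suboptimal for fixed data. In particular, the optimal rate observed for this problem in [3, Section 6.2] is pre-asymptotic.

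Our results concern scalar problems with $x$-independent densities. They do not exclude estimators outside the families (iii)–(v), for instance global auxiliary problems of growing degree.

### 1.6 Outline

Section 2 fixes notation. Sufficiency is proved in Section 3 and necessity in Section 4. Section 5 treats the optimal design problem. The appendix contains the estimates for quasiuniformly convex densities.

## 2. Preliminaries

### 2.1 Triangulations and finite element spaces

Triangulations are conforming and simplicial. We write $h_T$ and $x_T$ for the diameter and barycenter of $T$, and $\omega_T:=\omega_T^1$. Two elements are *neighbors* if they share a side. The space of element-wise polynomials of degree $k$ is $\mathcal L^k(\mathcal T_h)$, and $\mathcal S^k(\mathcal T_h)$ is its continuous subspace. The Crouzeix–Raviart and Raviart–Thomas spaces are $\mathcal S^{1,cr}(\mathcal T_h)$ and $\mathcal RT^0(\mathcal T_h)$. A subscript $0$ indicates vanishing boundary degrees of freedom. The projection onto element-wise constants is $\Pi_h$.

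The node-averaging operator $\mathcal J_h:\mathcal S_0^{1,cr}(\mathcal T_h)\to\mathcal S^1_0(\mathcal T_h)$ satisfies, cf. [3, (AV.4)],
$$\|w_h-\mathcal J_hw_h\|_{L^\infty(T)}+h_T\|\nabla\mathcal J_hw_h\|_{L^\infty(T)}\lesssim h_T\|\nabla_hw_h\|_{L^\infty(\omega_T)} .\tag{2.1}$$
In Sections 2 and 3, hidden constants depend only on $d$, $K$ and the shape regularity.

### 2.2 Discrete dual problem

The field $z_h^{rt}$ minimizes $\int_\Omega G(\nabla u_D,\Pi_hy_h)\,dx$ among all $y_h\in\mathcal RT^0(\mathcal T_h)$ with $\operatorname{div}y_h=-f$. Let $u_h^{cr}$ minimize $I$, with the element-wise gradient $\nabla_h$, in $u_D+\mathcal S_0^{1,cr}(\mathcal T_h)$. If $\phi\in C^1(\mathbb R^d)$, then $z_h^{rt}$ is unique, and the generalized Marini formula [20, 1] states that
$$z_h^{rt}=D\phi(\nabla_hu_h^{cr})-d^{-1}f\,(x-x_T)\qquad\text{in }T\in\mathcal T_h.\tag{2.2}$$
Its proof uses only the discrete Euler–Lagrange equation, so the boundary data play no role.

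### 2.3 Quasiuniformly convex densities

The following lemma is proved in the appendix.

**Lemma 2.1.** *Let (1.2) hold. Then $\phi\in C^1(\mathbb R^d)$, and $A:=D\phi$ is bijective. Set*
$$\varrho(a,b):=|A(a)-A(b)|\,|a-b|,\qquad\Phi_a(r):=G(a,A(a)+re_1)\quad(r\ge0).$$
*Then $(A(a)-A(b))\cdot(a-b)\ge K^{-1}\varrho(a,b)$, and the following statements hold uniformly.*

*(i) $G(a,A(b))\sim\varrho(a,b)\sim\Phi_a(|A(b)-A(a)|)$.*

*(ii) If $|c-a|\le\Lambda|b-a|$ or $|A(c)-A(a)|\le\Lambda|A(b)-A(a)|$, then $\varrho(a,c)\le C_\Lambda\varrho(a,b)$. In particular, $\Phi_a(r)\le C_\Lambda\Phi_a(s)$ for $r\le\Lambda s$.*

*(iii) $\varrho(a,c)\lesssim\varrho(a,b)+\varrho(b,c)$.*

*(iv) $r\,|c-a|\le\varepsilon\varrho(a,c)+C_\varepsilon\Phi_a(r)$ for every $\varepsilon>0$.*

*(v) $\varrho(a,a+b)\lesssim\varrho(a',a'+b)+\varrho(a,a')$ and $\Phi_a(r)\lesssim\Phi_{a'}(r)+\varrho(a,a')$.*

*(vi) $\Phi_a\big(|T|^{-1}\int_T|A(F)-A(a)|\,dx\big)\lesssim|T|^{-1}\int_T\varrho(a,F)\,dx$ for measurable $F:T\to\mathbb R^d$ with finite right-hand side.*

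By (i) and (ii), the functions of finite energy are those with $\varrho(0,\nabla w)\in L^1(\Omega)$, and they form a linear space. By (ii) and (iv),
$$|A(a+\tau b)-A(0)|\,|b|\lesssim\varrho(0,a)+\varrho(0,b)\qquad\text{for }|\tau|\le1.$$
Hence $A(\nabla u)\in L^1(\Omega)^d$, and the Euler–Lagrange equation holds for all test functions in $W_0^{1,1}(\Omega)$ of finite energy. For $v_h\in u_D+\mathcal S^1_0(\mathcal T_h)$ and $w\in\{u,u_h^{(k)}\}$, testing with $v_h-w$ gives
$$I(v_h)-I(w)=\int_\Omega G(\nabla v_h,A(\nabla w))\,dx\sim\int_\Omega\varrho(\nabla v_h,\nabla w)\,dx.\tag{2.3}$$

## 3. Efficient error estimation for quasiuniformly convex densities

In this section, (1.2) holds and $v_h\in u_D+\mathcal S_0^1(\mathcal T_h)$ is arbitrary. Write $a_T:=\nabla v_h|_T$, and let $J_S$ be the normal jump of $A(\nabla v_h)$ across an interior side $S$. Define
$$r_T:=h_T|f|_T|+\sum_{S\subset\partial T,\ S\not\subset\partial\Omega}|J_S|,\qquad\eta_{res}^2(v_h):=\sum_T|T|\,\Phi_{a_T}(r_T),$$
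$$s_T(w):=|T|^{-1}\int_T|A(\nabla w)-A(a_T)|\,dx .$$
If $T,T'$ share the side $S$, then $a_T-a_{T'}$ is normal to $S$. The first inequality in Lemma 2.1 therefore gives
$$|A(a_T)-A(a_{T'})|\le K|J_S|\le Kr_T.\tag{3.1}$$

**Proposition 3.1 (Lower bound).** *For $w\in\{u,u_h^{(d+1)}\}$, we have*
$$\eta_{res}^2(v_h)+\sum_T|T|\,\Phi_{a_T}(s_T(w))\lesssim I(v_h)-I(w).$$

*Proof.* Write $s_T:=s_T(w)$ and $E_T:=|T|^{-1}\int_T\varrho(a_T,\nabla w)\,dx$. By Lemma 2.1(vi), $\Phi_{a_T}(s_T)\lesssim E_T$. For every $b_h\in\mathcal S_0^{d+1}(\mathcal T_h)$,
$$\int_\Omega(A(\nabla w)-A(\nabla v_h))\cdot\nabla b_h\,dx=\int_\Omega fb_h\,dx-\sum_SJ_S\int_Sb_h\,ds .$$
Inserting first the element bubbles and then the side bubbles, we obtain
$$h_T|f|_T|\lesssim s_T,\qquad|J_S|\lesssim s_T+s_{T'}\quad\text{for }S=T\cap T'.$$

Let $T,T'$ be neighbors with, say, $s_T\ge s_{T'}$. By (3.1),
$$\varrho(a_T,a_{T'})\lesssim\Phi_{a_T}(s_T)\lesssim E_T+E_{T'}.$$
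Moreover, for every $T$ we have $r_T\lesssim s_{T'}$, where $T'$ is $T$ or one of its neighbors. Lemma 2.1(ii) and (v) yield
$$\Phi_{a_T}(r_T)\lesssim\Phi_{a_{T'}}(s_{T'})+\varrho(a_T,a_{T'})\lesssim E_T+E_{T'}.$$
Summation and (2.3) complete the proof. $\square$

**Proposition 3.2 (Upper bound).** *We have*
$$\eta_{gap}^2(v_h,z_h^{rt})\lesssim\eta_{res}^2(v_h)+\sum_T|T|\,\Phi_{a_T}(s_T(u)).$$
*The last sum can be omitted if $v_h=u_h^c$.*

*Proof.* Put $s_T:=0$ if $v_h=u_h^c$, and $s_T:=s_T(u)$ otherwise. Let
$$e_h:=v_h-u_h^{cr},\quad b_T:=\nabla_hu_h^{cr}|_T,\quad m_T:=\|\nabla_he_h\|_{L^\infty(\omega_T)},$$
$$X:=\sum_T|T|\,\varrho(a_T,b_T),\qquad Y:=\sum_T|T|\big(\Phi_{a_T}(r_T)+\Phi_{a_T}(s_T)\big).$$
Consider the residual $\mathcal R(w_h):=\int_\Omega A(\nabla v_h)\cdot\nabla_hw_h-fw_h\,dx$. The Euler–Lagrange equation for $u_h^{cr}$ gives $X\le K\,\mathcal R(e_h)$.

The side means of $e_h-\mathcal J_he_h$ are single-valued and vanish on $\partial\Omega$. Element-wise integration by parts and (2.1) give
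$$\mathcal R(e_h-\mathcal J_he_h)\lesssim\sum_T|T|\,r_Tm_T.$$
The term $\mathcal R(\mathcal J_he_h)$ vanishes if $v_h=u_h^c$. In general, it equals $\int_\Omega(A(\nabla v_h)-A(\nabla u))\cdot\nabla\mathcal J_he_h\,dx$. In both cases,
$$X\lesssim\sum_T|T|\,(r_T+s_T)\,m_T.\tag{3.2}$$

Choose $T'\subset\omega_T$ with $m_T=|b_{T'}-a_{T'}|$. By Lemma 2.1(iv) and (v),
$$(r_T+s_T)m_T\lesssim\varepsilon\big(\varrho(a_{T'},b_{T'})+\varrho(a_T,a_{T'})\big)+C_\varepsilon\big(\Phi_{a_T}(r_T)+\Phi_{a_T}(s_T)\big).$$
The elements $T$ and $T'$ are joined by a chain of neighbors in $\omega_T$ of bounded length. Thus (3.1) and Lemma 2.1(iii) give
$$\varrho(a_T,a_{T'})\lesssim\sum_{T''\subset\omega_T}\Phi_{a_{T''}}(r_{T''}).$$
Inserting these bounds into (3.2) and choosing $\varepsilon$ small, we find $X\lesssim Y$.

Finally, (2.2) shows that $|z_h^{rt}-A(a_T)|\le|A(b_T)-A(a_T)|+r_T$ in $T$. Hence $G(a_T,z_h^{rt})\lesssim\varrho(a_T,b_T)+\Phi_{a_T}(r_T)$ in $T$. Integration gives the claim. $\square$

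Combining both propositions with (1.1), we obtain the following result.

**Theorem 3.3 (Reliability and efficiency).** *Under (1.2), every $v_h\in u_D+\mathcal S_0^1(\mathcal T_h)$ satisfies*
$$\mathcal E(v_h)\le\eta_{gap}^2(v_h,z_h^{rt})\lesssim\mathcal E(v_h).$$
*Moreover,*
$$\mathcal E(u_h^c)\lesssim\eta_{res}^2(u_h^c)\lesssim I(u_h^c)-I(u_h^{(d+1)})\le\mathcal E(u_h^c).$$

Since $\eta_{res}$ is $1$-local, statement (i) of Theorem 1.1 implies (ii), (iv) and (v). Clearly, (ii) implies (iii).

## 4. Necessity of quasiuniform convexity

Let $\Omega=(-1,1)^d$. We construct loads that the discrete problem does not see. One of them has the same sign pattern along long rows in a direction $e$, so that a flux parallel to $e$ accumulates. In two others, the pattern cancels after a few elements. The first load cannot be distinguished locally from the other two.

### 4.1 Construction of meshes and loads

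**Proposition 4.1.** *Let $k,m\in\mathbb N$. There are $\kappa,M,h_0>0$, depending only on $d,k,m$, with the following property. Let $e,e'$ be orthonormal, and let $h\le h_0$ with $1/h\in\mathbb N$. Then there are a triangulation $\mathcal T_h$ of $\Omega$ and loads $g,g^0,g^1\in\mathcal L^0(\mathcal T_h)$ as follows. The triangulation has $h_T\sim h$ and shape regularity depending only on $d$. The loads are bounded by $M/h$, are orthogonal to $\mathcal S^1(\mathcal T_h)$, and satisfy:*

*(i) On each patch $\omega_T^m$, the load $g$ coincides with $g^0$ or with $g^1$.*

*(ii) $g^i=\operatorname{div}(s^ie)$ with $|s^i|\le M$ for $i=0,1$, and $g=\operatorname{div}(se)$ with $|s|\le M/h$.*

*(iii) There is $\tilde s$ with $|\tilde s|\le M$ and $\int_\Omega gv_h\,dx=\int_\Omega\tilde s\,\partial_ev_h\,dx$ for all $v_h\in\mathcal S^k(\mathcal T_h)$.*

*(iv) There is $w\in C_c^\infty(\Omega)$ with $\int_\Omega gw\,dx\ge\kappa$ and $\nabla w=\alpha e'+\beta$, where $|\alpha|\le1$ and $|\beta|\le Mh$.*

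*(v) There is $\tilde\alpha$ with $|\tilde\alpha|\le1$ and $\int_\Omega\tilde\alpha\,dx=0$ such that $\int_\Omega\tilde\alpha\,y\cdot e'\,dx\ge\kappa t$ whenever $t>0$, $y\in\mathcal L^k(\mathcal T_h)^d$ and $\operatorname{div}y=-tg^0$.*

*Proof.* Let $\mathcal K$ be the Kuhn triangulation of $\mathbb R^d$ with vertex set $\mathbb Z^d$. We first work on $h\mathcal K$ with one particular pair $e,e'$, and rotate at the end.

*The pattern.* The cube $Q_0:=[0,n]^d$ contains $d!\,n^d$ simplices and $(n+1)^d$ vertices. Since $d!\ge2$, we can fix $n$ such that $d!\,n^d>(n+1)^d+\binom{k+d}{d}$. Then there is an element-wise constant function $P\ne0$, supported in $Q_0$ and with $|P|\le1$, that is orthogonal to $\mathcal S^1(\mathcal K)$ and to all polynomials of degree at most $k$.

Let $Q_1:=[-2,n+2]^d$. The Fourier transform $\widehat P(\xi)=\int Pe^{-2\pi i\xi\cdot x}dx$ is analytic and not identically zero. Hence there is $\xi\in\mathbb Q^d$ such that:

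- $\widehat P(\xi)\ne0$;
- $x\mapsto\xi\cdot x$ is injective on $Q_1\cap\mathbb Z^d$;
- $\xi$ is not normal to any side of $\mathcal K$.

The sides have finitely many directions. So the rational hyperplane $\xi^\perp$ contains a primitive vector $\zeta\in\mathbb Z^d$ that is not parallel to any side. Some coordinate $\zeta_{i_0}$ is odd. Set $e:=\zeta/|\zeta|$ and $e':=\xi/|\xi|$, and fix an integer $\ell\ge n+2m+4$ with $\ell\xi\in\mathbb Z^d$. Define
$$g_j(x):=h^{-1}P(x/h-\ell j),\qquad Z:=\{j\in\mathbb Z^d:|h\ell j|\le1/4\},\qquad Z^i:=\{j\in Z:j_{i_0}\equiv i\bmod 2\},$$
$$g:=\sum_{j\in Z}g_j,\qquad g^i:=\sum_{j\in Z^i}(g_j-g_{j+\zeta}).$$
These loads are bounded by $1/h$ and orthogonal to $\mathcal S^1(h\mathcal K)$. For small $h$, they are supported in the ball $B_{1/3}$.

*ad (i).* A patch $\omega_T^m$ lies in a cube of side length $(2m+1)h$. It therefore meets at most one of the cubes $h(Q_0+\ell j)$. If it meets none, all loads vanish on it. Otherwise, let $i$ be the parity of $j_{i_0}$. The indices in $Z^i+\zeta$ have the other parity, so $g=g^i$ on the patch.

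*ad (ii).* We have
$$g_j-g_{j+\zeta}=\operatorname{div}\Big(\zeta\,h\int_0^\ell g_j(\,\cdot-\tau h\zeta)\,d\tau\Big).$$
Summation over $Z^i$ gives $s^i$ with $|s^i|\le\ell|\zeta|$. For $g$, take $s(x):=\int_{-\infty}^0g(x+\tau e)\,d\tau$.

*ad (iii).* Let $v\in\mathcal S^k(\mathcal K|_{Q_0})$ satisfy $\partial_ev=0$. On two neighbors, $v$ is given by polynomials that are constant in the direction $e$ and agree on a hyperplane transversal to $e$. These polynomials coincide. Thus $v$ is a single polynomial, and $\int Pv\,dx=0$.

Consequently, $v\mapsto\int Pv\,dx$ factors through $\partial_e$ on this finite-dimensional space. So there is a bounded function $\tilde s_0$, supported in $Q_0$, with $\int Pv\,dx=\int\tilde s_0\,\partial_ev\,dx$ for all such finite element functions $v$. Take $\tilde s:=\sum_{j\in Z}\tilde s_0(\cdot/h-\ell j)$.

*ad (iv).* Choose $\theta_0$ with $\int P\cos(2\pi\xi\cdot x-\theta_0)\,dx=|\widehat P(\xi)|$. Choose $0\ne\chi_0\in C_c^\infty(B_{1/8})$ with $0\le\chi_0\le1$, and set
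$$w(x):=\frac{h}{2\pi|\xi|}\,\chi_0(x)\cos(2\pi\xi\cdot x/h-\theta_0).$$
The gradient has the required form. Since $\ell\xi\in\mathbb Z^d$, a Riemann sum argument gives
$$\lim_{h\to0}\int_\Omega gw\,dx=\frac{|\widehat P(\xi)|}{2\pi|\xi|\,\ell^{d}}\int\chi_0\,dx>0 .$$

*ad (v).* Call $x\cdot e'$ the height of $x$. The integral of a polynomial of degree $k$ over the slice $T\cap\{x\cdot e'=\tau\}$ of a simplex is a polynomial in $\tau$ of degree at most $k+d-1$ on every interval that contains no height of a vertex of $T$.

Let $H(\tau):=\int_{\{x\cdot e'=\tau\}}P\,ds$. Then $H\ne0$ because $\widehat P(\xi)\ne0$. By the preceding fact, $\tau_0:=\min\operatorname{supp}H$ is the height of a vertex $x_0\in Q_0$. Let $U\ni\tau_0$ be an open interval that contains the height of no other vertex in $Q_1$. The function $H$ is not a polynomial on $U$. Hence there is $\theta\in C_c^\infty(U)$, orthogonal to all polynomials of degree at most $k+d-1$, with $|\theta'|\le1$ and $\int H\theta\,d\tau>0$.

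Let $\chi\in\mathcal S^1(\mathcal K)$ equal $1$ at the vertices in $[-1,n+1]^d$ and $0$ at all others. Every simplex on which $\nabla\chi\ne0$ lies in $Q_1$ and does not contain $x_0$. Therefore
$$\int\theta(x\cdot e')\,y\cdot\nabla\chi\,dx=0\qquad\text{for all }y\in\mathcal L^k(\mathcal K)^d.\tag{4.1}$$
With $x_j:=x/h-\ell j$, define
$$\tilde w(x):=h\sum_{j\in Z^0}\chi(x_j)\,\theta(x_j\cdot e'),\qquad\tilde\alpha(x):=\sum_{j\in Z^0}\chi(x_j)\,\theta'(x_j\cdot e').$$
The summands have essentially disjoint supports, so $|\tilde\alpha|\le1$. By (4.1),
$$\int_\Omega\tilde\alpha\,y\cdot e'\,dx=\int_\Omega y\cdot\nabla\tilde w\,dx\qquad\text{for all }y\in\mathcal L^k(h\mathcal K)^d.$$
The choice $y=e'$ gives $\int_\Omega\tilde\alpha\,dx=0$. If $\operatorname{div}y=-tg^0$, the right-hand side equals $t\,h^d\operatorname{card}(Z^0)\int H\theta\,d\tau$. This is at least $\kappa t$ for small $h$.

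*Rotation.* The assertions do not depend on the sign of $e'$. So it suffices to treat the pairs $(Re,Re')$, where $R=\exp B$ with $B$ skew-symmetric and $\|B\|\le\pi$. Let $\chi_1$ be smooth, equal to $1$ on $[0,2/3]$ and to $0$ on $[3/4,\infty)$. The map
$$\Psi(x):=\exp(\chi_1(|x|)B)\,x$$
preserves $|x|$ and is a diffeomorphism of $\mathbb R^d$. Its derivatives and those of its inverse are bounded independently of $R$.

The nodal interpolant $\Psi_h$ of $\Psi$ on $h\mathcal K$ satisfies $\operatorname{Lip}(\Psi_h-\Psi)\le Ch$. For small $h$, it is therefore uniformly bi-Lipschitz, and it is the identity outside $B_{7/8}$. Thus $\mathcal T_h:=\Psi_h(h\mathcal K|_\Omega)$ is a uniformly shape regular triangulation of $\Omega$ that coincides with $R(h\mathcal K)$ on $B_{1/2}$. For small $h$, the loads, the patches meeting their supports, and the functions $\tilde s,w,\tilde w$ all live in $B_{1/2}$. Rotating the construction proves the proposition. $\square$

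### 4.2 Energy estimates

Fix $a\in\mathbb R^d$ and $p\in\partial\phi(a)$, and let $u_D(x):=a\cdot x$. Define
$$\phi_a(b):=\phi(a+b)-\phi(a)-p\cdot b,\qquad\psi_a(b):=\phi(a+b)+\phi(a-b)-2\phi(a).$$
Both $\phi_a$ and $\phi_a^*$ are non-negative. Moreover, $\psi_a(b)=\phi_a(b)+\phi_a(-b)$ and $G(a,q)=\phi_a^*(q-p)$. For $v\in W_0^{1,1}(\Omega)$,
$$I(u_D)-I(u_D+v)=\int_\Omega fv-\phi_a(\nabla v)\,dx.\tag{4.2}$$
Hence $u_h^c=u_D$ is a discrete minimizer for each of the loads $tg$, $tg^0$, $tg^1$. We write $\mathcal E[f]$ for its error, which is the supremum of (4.2) over $v$.

**Proposition 4.2.** *For all $t,\lambda>0$, the following statements hold.*

*(i) $\mathcal E[tg^i]\le|\Omega|\,\psi_a^*(2Mte)$ and $\mathcal E[tg]\le|\Omega|\,\psi_a^*(2Mte/h)$.*

*(ii) For $f=tg$, we have $I(u_h^c)-I(u_h^{(k)})\le|\Omega|\,\psi_a^*(2Mte)$.*

*(iii) $\liminf_{h\to0}\mathcal E[tg]\ge\kappa t\lambda-|\Omega|\,\psi_a(\lambda e')$.*

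*(iv) If $y\in\mathcal L^k(\mathcal T_h)^d$ and $\operatorname{div}y=-tg^0$, then $\eta_{gap}^2(u_h^c,y)\ge\kappa t\lambda-|\Omega|\,\psi_a(\lambda e')$.*

*Proof. ad (i), (ii).* Let $\sigma$ be a function with $|\sigma|\le\tau$, let $v\in W^{1,1}_0(\Omega)$, and let $c\in\mathbb R^d$. Since $\int_\Omega\nabla v\,dx=0$,
$$\int_\Omega\sigma\,\partial_ev-\phi_a(\nabla v)\,dx\le\int_\Omega\phi_a^*(c+\sigma e)\,dx\le|\Omega|\big(\phi_a^*(c+\tau e)+\phi_a^*(c-\tau e)\big).$$
The conjugate of a sum of finite convex functions is the infimal convolution of their conjugates. So the infimum over $c$ of the right-hand side is $|\Omega|\,\psi_a^*(2\tau e)$. Now use (4.2) and Proposition 4.1(ii), (iii).

*ad (iii).* Insert $v=\lambda w$ from Proposition 4.1(iv) into (4.2). Use the continuity of $\phi_a$ and the bound $\phi_a(\lambda\alpha e')\le\psi_a(\lambda e')$, valid for $|\alpha|\le1$.

*ad (iv).* The Fenchel–Young inequality gives
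$$G(a,y)\ge\lambda\tilde\alpha\,(y-p)\cdot e'-\phi_a(\lambda\tilde\alpha e').$$
Integrate and use Proposition 4.1(v). $\square$

### 4.3 Proof of the characterization

**Proposition 4.3.** *Assume that there is $\Lambda>0$ such that*
$$t\lambda\le\Lambda\big(\psi_a(\lambda e')+\psi_a^*(te)\big)\tag{4.3}$$
*for all $a\in\mathbb R^d$, all $t,\lambda>0$ and all orthonormal $e,e'$. Then (1.2) holds with $K=(4\Lambda+1)^2$.*

*Proof.* Fix $a$ and $\delta>0$. The set $S:=\{\psi_a\le\delta\}$ is compact, convex and symmetric, and $0$ is an interior point. Let $re$, with $|e|=1$, be a point of $\partial S$ closest to $0$. Then
$$\overline B_r\subset S\subset\{b:|b\cdot e|\le r\}.$$
For $b\notin S$, convexity and $\psi_a(0)=0$ give $\psi_a(b)\ge\delta|b\cdot e|/r$. It follows that $\psi_a^*(\delta e/r)\le\delta$.

If $\lambda e'\in S$ for a unit vector $e'\perp e$, then (4.3) with $t=\delta/r$ gives $\lambda\le2\Lambda r$. For every $b\in S$, the point $\frac12(b-(b\cdot e)e)$ belongs to $S\cap e^\perp$. Consequently, $S\subset\overline B_{Lr}$ with $L:=4\Lambda+1$.

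Now let $L|b|\le|b'|$, and take any $\delta>\psi_a(b')$. Then $|b'|\le Lr$, so $|b|\le r$ and $\psi_a(b)\le\delta$. Thus $\psi_a(b)\le\psi_a(b')$. In particular, for all $a$, all $\tau>0$ and arbitrary unit vectors $e,e'$,
$$\phi(a+\tau e)+\phi(a-\tau e)-2\phi(a)\le\phi(a+L\tau e')+\phi(a-L\tau e')-2\phi(a).$$
Divide by $\tau^2$ and let $\tau\to0$ in the sense of distributions. $\square$

*Proof of Theorem 1.1.* By Section 3, it remains to derive (i) from each of (iii), (iv) and (v). We apply Proposition 4.2 with the corresponding $k$ or $m$.

*ad (iii) $\Rightarrow$ (i).* For the load $tg^0$, Proposition 4.2(iv) and (i) give
$$\kappa t\lambda-|\Omega|\,\psi_a(\lambda e')\le C\,\mathcal E[tg^0]\le C|\Omega|\,\psi_a^*(2Mte).$$

*ad (iv) $\Rightarrow$ (i).* The three loads share the mesh, the boundary data and the discrete solution. By Proposition 4.1(i), each indicator for $tg$ equals the corresponding indicator for $tg^0$ or for $tg^1$. Hence
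$$\eta_{loc}^2[tg]\le\eta_{loc}^2[tg^0]+\eta_{loc}^2[tg^1].\tag{4.4}$$
It follows that $\mathcal E[tg]\le2C^2|\Omega|\,\psi_a^*(2Mte)$. Now apply Proposition 4.2(iii).

*ad (v) $\Rightarrow$ (i).* Proposition 4.2(ii) gives $\mathcal E[tg]\le C|\Omega|\,\psi_a^*(2Mte)$. Again apply Proposition 4.2(iii).

In each case, replacing $t$ by $t/(2M)$ gives (4.3) with $\Lambda$ independent of $a$, $e$ and $e'$. Proposition 4.3 yields (i). $\square$

## 5. Application: the optimal design problem

Let $0<\mu_1<\mu_2$ and $0<t_1<t_2$ satisfy $\gamma:=\mu_2t_1=\mu_1t_2$. Let $\phi:=W(|\cdot|)$, where $W(0)=0$ and
$$W'(t)=\mu_2t\ \text{ on }[0,t_1],\qquad W'(t)=\gamma\ \text{ on }[t_1,t_2],\qquad W'(t)=\mu_1t\ \text{ on }[t_2,\infty).$$
The stress $z:=D\phi(\nabla u)$ is unique. Put $z_h:=D\phi(\nabla u_h^c)$. For bounded data, the classical residual estimator $\eta_{cl}^2:=\sum_T|T|r_T^2$ satisfies, cf. [2],
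$$c\,\eta_{cl}^2\le\|z-z_h\|_{L^2}^2\le2\mu_2\,\mathcal E(u_h^c)\le C\,\eta_{cl}.\tag{5.1}$$
The mismatch of the exponents is the reliability-efficiency gap.

### 5.1 Sharpness of the reliability-efficiency gap

**Theorem 5.1.** *Let $\Omega=(-1,1)^d$, let $k,m\in\mathbb N$, and let $u_D(x)=a\cdot x$ with $|a|=\frac12(t_1+t_2)$. For all small $h$ with $1/h\in\mathbb N$, there are a quasi-uniform triangulation of mesh-size $\sim h$ and loads $f,f^0,f^1\in\mathcal L^0(\mathcal T_h)$, bounded by $Ch$, with the following properties. The constants $c,C>0$ do not depend on $h$.*

*(i) For $f$, both $\|z-z_h\|_{L^2}^2$ and $\mathcal E(u_h^c)$ are at least $ch^2$, but $I(u_h^c)-I(u_h^{(k)})\le Ch^4$.*

*(ii) For $f^0$ and $f^1$, both errors are at most $Ch^4$. Every $m$-local estimator satisfies $\eta_{loc}^2[f]\le\eta_{loc}^2[f^0]+\eta_{loc}^2[f^1]$.*

*(iii) For $f^0$, every $y\in\mathcal L^k(\mathcal T_h)^d$ with $\operatorname{div}y=-f^0$ satisfies $\eta_{gap}^2(u_h^c,y)\ge ch^2$.*

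Thus, if a local estimator is efficient for either error, then $\eta_{loc}[f]\le Ch^2\le C\|z-z_h\|_{L^2}^2$. The last bound in (5.1) therefore cannot be improved to $o(\eta_{loc})$ by any such estimator, for either error. Hierarchical and equilibrated estimators of fixed degree lose a square root as well.

*Proof.* Let $e':=a/|a|$, choose a unit vector $e\perp e'$, and put $\delta:=\frac12(t_2-t_1)$. Then $p=\gamma e'$, and $\phi_a(\tau e')=0$ for $|\tau|\le\delta$. Also, $(W^*)'(s)=s/\mu_1$ for $s>\gamma$. Therefore
$$\psi_a(\delta e')=0,\qquad\phi_a^*(q)\ge\delta|q\cdot e'|,\qquad\phi_a^*(\tau e)=W^*\big(\sqrt{\gamma^2+\tau^2}\big)-W^*(\gamma)=\frac{\tau^2}{2\mu_1}.$$
In particular, $\psi_a^*(2\tau e)\le\tau^2/\mu_1$.

Take $f:=tg$ and $f^i:=tg^i$ from Proposition 4.1, with $t:=\varepsilon h^2$. Proposition 4.2, (4.4) and (5.1) give (ii), (iii) and the last assertion of (i).

For the load $f$, let $q:=z-z_h=z-p$. By the Euler–Lagrange equation and Proposition 4.2(i),
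$$\delta\|q\cdot e'\|_{L^1}\le\int_\Omega G(a,z)\,dx=\mathcal E[tg]\le Ct^2h^{-2}.$$
Testing the equation with $w$ from Proposition 4.1(iv), we obtain
$$\kappa t\le\int_\Omega q\cdot\nabla w\,dx\le C_1t^2h^{-2}+C_1h\|q\|_{L^2}.$$
For $\varepsilon:=\kappa/(2C_1)$, this gives $\|q\|_{L^2}\ge ch$. The lower bound for the energy error follows from (5.1). $\square$

### 5.2 Locking of the explicit estimator for fixed data

From now on, $d=2$ and $N:=\operatorname{card}(\mathcal T_h)$.

**Proposition 5.2.** *Let $f\ne0$ be constant. Suppose that $t_1+\delta\le|\nabla v|\le t_2-\delta$ on a measurable set $\Sigma\subset\Omega$. Then every $y_h\in\mathcal RT^0(\mathcal T_h)$ with $\operatorname{div}y_h=-f$ satisfies*
$$\eta_{gap}^2(v,y_h)\ge c\,\delta\,|f|\,|\Sigma|^2\,(|\Omega|N)^{-1/2},$$
*where $c>0$ depends only on the shape regularity.*

*Proof.* On $\Sigma$, we have
$$G(\nabla v,y_h)\ge\sup_{\tau\in[t_1,t_2]}(\tau-|\nabla v|)(|y_h|-\gamma)\ge\delta\,\big||y_h|-\gamma\big|.$$
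On an element $T$, the field has the form $y_h=-\frac f2(x-x_0)$ for some $x_0$. Thus
$$\big||y_h|-\gamma\big|=\tfrac{|f|}{2}\,\big||x-x_0|-R_0\big|,\qquad R_0:=2\gamma/|f|.$$
A circle meets $T$ in a set of length at most $3h_T$. So the subset of $T$ on which $||x-x_0|-R_0|\le\tau$ has measure at most $6\tau h_T$. The choice $\tau=|\Sigma\cap T|/(12h_T)$ gives
$$\int_{\Sigma\cap T}G(\nabla v,y_h)\,dx\ge\frac{\delta|f|}{48}\,\frac{|\Sigma\cap T|^2}{h_T}.$$
By the Cauchy–Schwarz inequality, $\sum_T|\Sigma\cap T|^2/h_T\ge|\Sigma|^2/\sum_Th_T$. Finally, $\sum_Th_T\le C(|\Omega|N)^{1/2}$. $\square$

**Theorem 5.3.** *(i) There are a constant load and a smooth solution $U$ on $(-1,1)^2$ with the following property. On quasi-uniform meshes, with $u_D$ the nodal interpolant of $U$ and $h$ small,*
$$\mathcal E(u_h^c)\le Ch^2,\qquad\eta_{gap}^2(u_h^c,z_h^{rt})\ge ch.$$

*(ii) Let $\Omega$ be a simply connected polygon with a re-entrant corner, and let $f=1$ and $u_D=0$. Then*
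$$\eta_{gap}^2(v_h,z_h^{rt})\ge cN^{-1/2}$$
*for every shape regular triangulation and every $v_h\in\mathcal S_0^1(\mathcal T_h)$, with $c>0$ independent of $N$.*

*Proof. ad (i).* Let
$$U(x):=\tfrac12(t_1+t_2)\big(x_1-(R^2-x_2^2)^{1/2}\big),$$
with $R$ so large that $|\nabla U|$ stays in a compact subset of $(t_1,t_2)$. Then $D\phi(\nabla U)=\gamma R^{-1}((R^2-x_2^2)^{1/2},x_2)$, so $U$ is a solution for $f=-\gamma/R$. Since $D\phi$ is Lipschitz continuous,
$$\mathcal E(u_h^c)\le\mathcal E(u_D)\le\eta_{gap}^2(u_D,D\phi(\nabla U))\le\tfrac{\mu_2}{2}\|\nabla(u_D-U)\|_{L^2}^2\le Ch^2.$$
For small $h$, Proposition 5.2 applies to $v=u_D$ with $\Sigma=\Omega$. By (1.1),
$$\eta_{gap}^2(u_h^c,z_h^{rt})\ge\eta_{gap}^2(u_D,z_h^{rt})-\mathcal E(u_D)\ge ch-Ch^2 .$$

*ad (ii).* By (1.1), $\eta_{gap}^2(v_h,z_h^{rt})\ge\eta_{gap}^2(u,z_h^{rt})$. In view of Proposition 5.2, it suffices to show that $\{t_1<|\nabla u|<t_2\}$ has positive measure. We adapt to polygons an argument due to Murat and Tartar and to Casado-Díaz, cf. [12].

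Suppose that this set is null. Then $\nabla u=\nu z$, where $\nu$ takes only the values $1/\mu_1$ and $1/\mu_2$. Since $-\operatorname{div}(\nu^{-1}\nabla u)=1$, linear elliptic theory shows that $u\in C(\overline\Omega)$ and $u>0$ in $\Omega$.

By [7], $z\in W^{1,2}_{loc}(\Omega)^2$. Moreover, $\operatorname{div}(\nu z^\perp)=0$. The renormalization property of DiPerna and Lions [10] for Sobolev fields and bounded densities gives
$$\operatorname{div}(\beta(\nu)z^\perp)=(\beta(\nu)-\nu\beta'(\nu))\operatorname{div}z^\perp\qquad\text{for all }\beta\in C^1(\mathbb R).$$
The choice $\beta(s)=(s-1/\mu_1)(s-1/\mu_2)$ yields $\operatorname{curl}z=0$. Hence $z=\nabla w$ for a real-analytic function $w$ with $-\Delta w=1$.

Since $\Delta|\nabla w|^2=2|D^2w|^2>0$, the set $\{|\nabla w|=\gamma\}$ is null. Furthermore, $\nu=1/\mu_2$ where $|\nabla w|<\gamma$, and $\nu=1/\mu_1$ where $|\nabla w|>\gamma$.

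Both of these open sets are non-empty. If the first were empty, then $\nabla u=\nabla w/\mu_1$ would not vanish at a maximum point of $u$. If the second were empty, then $u$ would be a Lipschitz continuous, positive superharmonic function. This is impossible at a corner of angle $\alpha>\pi$, by comparison with $r^{\pi/\alpha}\sin(\pi\theta/\alpha)$.

The zero set of the analytic function $|\nabla w|^2-\gamma^2$ is locally a finite union of points and analytic arcs. It therefore contains an arc across which this function changes sign. On that arc, both $u-w/\mu_1$ and $u-w/\mu_2$ are constant, and so $w$ is constant.

Consider the maximal orbit of $\dot x=(\nabla w)^\perp(x)$ containing this arc. By analyticity, $|\nabla w|=\gamma$ along the entire orbit. As $\nabla u$ is parallel to $\nabla w$, the function $u$ is locally a function of $w$ near the orbit. So $u$ is a positive constant on it. The orbit thus stays in a compact subset of $\Omega$ and in a regular part of a level set of $w$. Hence it is a closed curve.

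This curve bounds a smooth domain $\Omega'\subset\Omega$ in which $-\Delta w=1$, with $w$ and $\partial_nw$ constant on $\partial\Omega'$. By Serrin's theorem [22], $\Omega'$ is a disc, with center $x_0$, say. By analyticity, $w+|x-x_0|^2/4$ is constant in $\Omega$. Then $u$ is constant on every circular arc in $\Omega$ centered at $x_0$. Since $\Omega$ is not a disc, one such arc ends on $\partial\Omega$, where $u=0$. This contradicts $u>0$. $\square$

Part (ii) applies to the $L$-shaped experiment of [3]. It also applies to the trapezoidal estimator used there, which dominates $\eta_{gap}$.

## A. Appendix: estimates for quasiuniformly convex densities

We use the following theorem of Kovalev [17], cf. also [19, Theorem 1.3]. For $d\ge2$ and $\delta\in(0,1]$, there is an increasing homeomorphism $\vartheta$ of $[0,\infty)$ with this property. If a non-constant map $F:\mathbb R^d\to\mathbb R^d$ satisfies
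$$(F(a)-F(b))\cdot(a-b)\ge\delta\,|F(a)-F(b)|\,|a-b|\qquad\text{for all }a,b,\tag{A.1}$$
then it is quasisymmetric with modulus $\vartheta$, that is,
$$|c-a|\le\tau|b-a|\quad\Longrightarrow\quad|F(c)-F(a)|\le\vartheta(\tau)\,|F(b)-F(a)|.\tag{A.2}$$

*Proof of Lemma 2.1.* Let $\phi_\epsilon$ be a mollification of $\phi$. Then $D\phi_\epsilon(a)-D\phi_\epsilon(b)=H(a-b)$, where $H$ is an average of Hessians of $\phi_\epsilon$. By (1.2), $\lambda_{\max}(H)\le K\lambda_{\min}(H)$. So $D\phi_\epsilon$ satisfies (A.1) with $\delta=1/K$. It is non-constant by superlinearity, and hence satisfies (A.2).

The maps $D\phi_\epsilon$ are locally uniformly bounded. By (A.2), they are also locally equicontinuous. Hence $\phi\in C^1(\mathbb R^d)$, and $A$ satisfies (A.1) and (A.2). It is surjective by superlinearity, and thus injective by (A.2). Its inverse satisfies (A.2) with modulus $1/\vartheta^{-1}(1/\tau)$.

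*ad (ii).* This follows from (A.2) for $A$ and $A^{-1}$. The statement on $\Phi_a$ follows once (i) is proved.

*ad (i).* We have
$$G(a,A(b))=\int_0^1\big(A(b+\tau(a-b))-A(b)\big)\cdot(a-b)\,d\tau .$$
The integrand is non-negative and non-decreasing. At $\tau=1$, it is at most $\varrho(a,b)$. At $\tau=\frac12$, it is at least $\varrho(a,b)/(K\vartheta(2))$. This proves the first equivalence. The second follows from it and the first part of (ii).

*ad (iii).* One of $|a-b|$ and $|c-b|$ is at least $|a-c|/2$. Apply (ii) and the symmetry of $\varrho$.

*ad (iv).* Choose $b$ with $|A(b)-A(a)|=r$, and $\Lambda$ with $\vartheta(1/\Lambda)\le\varepsilon$. If $|c-a|\ge\Lambda|b-a|$, then $r\le\varepsilon|A(c)-A(a)|$. Otherwise, $r|c-a|\le\Lambda\varrho(a,b)\lesssim\Lambda\Phi_a(r)$.

*ad (v).* By (iii), $\varrho(a,c)\lesssim\varrho(a,a')+\varrho(a',c)$. For $c=a+b$, we have $|c-a'|\le2\max\{|b|,|a-a'|\}$. For $c=A^{-1}(A(a)+re_1)$, we have $|A(c)-A(a')|\le2\max\{r,|A(a)-A(a')|\}$. In both cases, (ii) gives the claim.

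*ad (vi).* Let $r$ be the mean of $|A(F)-A(a)|$ over $T$, and choose $c$ with $|A(c)-A(a)|=r$. By (iv) and (i),
$$\varrho(a,c)=|T|^{-1}\int_T|A(F)-A(a)|\,|c-a|\,dx\le\tfrac12\varrho(a,c)+C\,|T|^{-1}\int_T\varrho(a,F)\,dx .$$
Since $\varrho(a,c)\sim\Phi_a(r)$, the claim follows. $\square$
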